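\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bt}{\mathbf{t}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\ov}{\overline}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\projdim}{\operatorname{projdim}}
\newcommand{\vpd}{\operatorname{vpd}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{example}[theorem]{Example}

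\begin{document}

\title[Complete intersections of large dimension]{Hilbert functions over complete intersections of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13D40; Secondary 13A30, 13B22, 13H10}

\begin{abstract}
We prove that a complete intersection local ring of codimension $c\geq 2$ and dimension at least $(64c)^{3c}$ has a strictly increasing Hilbert function. So does each of its non-zero maximal Cohen-Macaulay modules with bounded Betti numbers. Nothing is assumed about the associated graded ring, the multiplicity or the characteristic. We also prove that every Cohen-Macaulay local ring of codimension two and positive dimension has a non-decreasing Hilbert function. For Cohen-Macaulay rings of codimension three this fails in arbitrarily large dimension.
\end{abstract}
\maketitle

\section*{Introduction}
Let $(A,\m)$ be a Noetherian local ring and let $M$ be a finitely generated $A$-module. We write $\ell(-)$ for length and $G(M)=\bigoplus_{n\geq 0}\m^nM/\m^{n+1}M$ for the associated graded module. The codimension of $A$ is its embedding dimension minus its dimension. This paper is about the growth of the Hilbert function
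\[
H(M,n)=\ell\left(\frac{\m^nM}{\m^{n+1}M}\right), \qquad n\geq 0.
\]
It cannot decrease when $\depth G(M)>0$. However $G(M)$ may have depth zero even when $M$ is a complete intersection ring, and one would like conditions on $M$ itself which force monotonicity.

For one-dimensional Cohen-Macaulay rings containing a field, Elias \cite{Elias} proved Sally's conjecture that the Hilbert function is non-decreasing in codimension two. Herzog and Waldi \cite{HW} had found that it can decrease in higher codimension, and Gupta and Roberts \cite{GR} gave an example in codimension three. Oneto, Strazzanti and Tamone \cite{OST} showed that it can decrease for Gorenstein rings as well, answering a question of Rossi.

For complete intersections of positive dimension the main results are due to Puthenpurakal. In \cite{Pu1} he proved monotonicity for complete intersections of codimension two, and for maximal Cohen-Macaulay (MCM) modules over hypersurface rings. In \cite{Pu2} he proved it for MCM modules with bounded Betti numbers over a complete intersection $A$ in two cases: when $A$ has codimension two, and when $A$ is \emph{strict}, that is, $G(A)$ is a complete intersection too. These proofs present $M$ as a module of projective dimension one over a ring whose associated graded ring has depth at least two; see also \cite{Pu3}. From codimension three on, such a presentation is not available in general. We know of no earlier monotonicity theorem which covers all complete intersections of a given dimension and a given codimension $c\geq 3$.

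Our main result is such a theorem, for every $c$.

\begin{thm}\label{main}
Let $A$ be a complete intersection local ring of codimension $c\geq 2$ with
\[
\dim A\geq (64c)^{3c}.
\]
Let $M\neq 0$ be an MCM $A$-module with bounded Betti numbers. Then
\[
H(M,n+1)>H(M,n)\quad\text{for all } n\geq 0.
\]
In particular the Hilbert function of $A$ is strictly increasing.
\end{thm}

The bound depends on $c$ alone. It does not involve the orders of the equations of $A$ or the number of generators of $M$.

Regular sequences are in fact not needed. Let $(Q,\n)$ be a regular local ring. We call a $Q$-module $M$ \emph{$c$-presented} if
\[
M\cong F/\big((f_1,\ldots,f_{c-1})F+\phi(F)\big),
\]
where $F$ is free of finite rank, $f_1,\ldots,f_{c-1}$ are arbitrary elements of $\n$, and $\phi$ is an arbitrary endomorphism of $F$. Theorem \ref{main} follows from the next result and Avramov's theory of virtual projective dimension \cite{Av}.

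\begin{thm}\label{few}
Let $c\geq 2$ and let $Q$ be a regular local ring with $\dim Q\geq c+(64c)^{3c}$. Then every non-zero $c$-presented $Q$-module has a strictly increasing Hilbert function. In particular this holds for $Q/I$ whenever $I$ is a proper ideal generated by $c$ elements.
\end{thm}

In codimension two we need neither large dimension nor a bound on the number of equations. The following statement contains both the theorem of Elias and Puthenpurakal's theorem on complete intersection rings of codimension two. What is new in it is the case of dimension at least two.

\begin{thm}\label{cd2}
Let $A$ be a Cohen-Macaulay local ring of codimension two and positive dimension. Then the Hilbert function of $A$ is non-decreasing.
\end{thm}

Large dimension is not enough by itself. For every $d\geq 2$, Example \ref{ex} gives a $d$-dimensional Cohen-Macaulay ring of codimension three whose Hilbert function decreases at some point. It also gives an MCM module with the same behaviour over a $d$-dimensional strict complete intersection of codimension two. So Theorem \ref{cd2} stops at codimension two, and in Theorem \ref{main} neither the complete intersection hypothesis nor the hypothesis on Betti numbers can be dropped. On the other hand, we do not expect the number $(64c)^{3c}$ to be close to optimal. Our method says nothing about complete intersections of codimension at least three and small dimension, including the one-dimensional case discussed in \cite{Pu2}.

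The proof of Theorem \ref{few} makes no use of $\depth G(M)$. For a Cohen-Macaulay module we construct an explicit upper bound $\Phi(n)$ for $H(M,n)$, and show that the defect $\Phi(n)-H(M,n)$ obeys Macaulay's growth bound. When the dimension is large compared with $c$, that bound is very close to the rate at which $\Phi$ itself grows. Hence $H(M,n)$ increases unless it is a very small fraction of $\Phi(n)$. To exclude this we prove a lower bound for the Hilbert-Samuel function. It is similar in spirit to Lech's inequality \cite{Lech}, but the loss in it is controlled by $c$ instead of by $\dim Q$. It comes from perturbing the equations generically and applying the Jacobian theorem of Lipman and Sathaye \cite{LS}.

The paper is organized as follows. Section one collects preliminary lemmas. Theorem \ref{cd2} is proved in section two. Section three contains the three estimates behind Theorem \ref{few}. In section four we prove Theorems \ref{main} and \ref{few} and give the example.

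\section{Preliminaries}
Rings are Noetherian, and modules over local rings are finitely generated. For a module $M$ over $(A,\m)$ we put $\lambda(M,n)=\ell(M/\m^nM)$. The integral closure of a domain $S$ in its fraction field is written $\ov S$.

\begin{s}\label{binom}
For $m\geq 1$ let $b_m(j)$ be the number of monomials of degree $j$ in $m$ variables. Thus $b_m(j)=\binom{j+m-1}{m-1}$ for $j\geq 0$, and $b_m(j)=0$ for $j<0$. For $j\geq 0$ we have
\[
\sum_{i\leq j}b_m(i)=b_{m+1}(j),\qquad
\frac{b_m(j+1)}{b_m(j)}=\frac{j+m}{j+1},\qquad
\frac{b_{m+1}(j)}{b_m(j)}=\frac{j+m}{m}.
\]
\end{s}

\begin{s}\label{base}
\textbf{Base change.}
For a finite set of indeterminates $\Bt$ put $A(\Bt)=A[\Bt]_{\m A[\Bt]}$. Both $A(\Bt)$ and the completion of $A$ are flat local extensions with maximal ideal generated by $\m$. They preserve lengths, Hilbert functions, Betti numbers, dimension, codimension and depth. They also preserve regularity, the complete intersection property and the property of being $c$-presented. So in proving the theorems we may assume that the ring is complete with infinite residue field.
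\end{s}

The first part of the next lemma is a weak form of Macaulay's bound.

\begin{lemma}\label{mac}
Let $B$ be a local ring. Let $E=\bigoplus_{j\geq 0}E_j$ be a graded module over $B[X_1,\ldots,X_m]$ which is generated by $E_0$, with $\ell(E_0)<\infty$.
\begin{enumerate}[\rm (1)]
\item The sequences $\ell(E_j)/b_m(j)$ and $\big(\sum_{i\leq j}\ell(E_i)\big)/b_{m+1}(j)$ are non-increasing for $j\geq 0$.
\item Let $Q\to B$ be a local homomorphism, where $Q$ has infinite residue field. Then there are $v_2,\ldots,v_m\in Q$ such that for all $j\geq 0$
\[
\ell(E_j)\geq b_m(j)\cdot \ell\big(E/(X_1-1,X_2-v_2,\ldots,X_m-v_m)E\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k'$ be the residue field of $B$. A composition series of $E_0$ generates a filtration of $E$ with factors $k'[X]/\af_i$, where the $\af_i$ are homogeneous ideals.

(1) For the first sequence we may assume $E=k'[X]/\af$. Passing to an initial ideal, we may assume that $\af$ is monomial. Let $\Sigma_j$ be the set of exponents of the monomials of degree $j$ outside $\af$. If $w\in\Sigma_{j+1}$ and $w_i>0$, then lowering $w_i$ by one gives an element of $\Sigma_j$. So
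\[
(j+1)|\Sigma_{j+1}|=\sum_{w\in\Sigma_{j+1}}\sum_i w_i\leq\sum_{w\in\Sigma_j}\sum_i(w_i+1)=(j+m)|\Sigma_j|.
\]
For the second sequence apply this to $E[X_0]$.

(2) Choose the $v_i$ so that no non-zero $\af_i$ vanishes at the residue class of the point $(1,v_2,\ldots,v_m)$. Let $w$ be the number of $i$ with $\af_i=0$. By right exactness, the length on the right hand side is at most $w$. Also $\ell(E_j)\geq w\,b_m(j)$.
\end{proof}

\begin{lemma}\label{semi}
Let $\Lambda$ be an Artinian local ring and let $N$ be a finitely generated $\Lambda[\Bt]$-module. Then $\ell(N\otimes_{\Lambda[\Bt]}\Lambda(\Bt))\leq\ell(N/(\Bt)N)$.
\end{lemma}
\begin{proof}
Localize at the maximal ideal of $\Lambda[\Bt]$ containing $\Bt$. There $\Bt$ is a system of parameters. By the associativity formula, the left hand side is the multiplicity of $\Bt$ on $N$. This is at most $\ell(N/(\Bt)N)$.
\end{proof}

\begin{s}\label{jac}
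We use the following case of the Lipman-Sathaye Jacobian theorem \cite{LS}; see also \cite{Ho}. Let $P_0$ be an excellent regular domain. Let
\[
S=P_0[T_1,\ldots,T_j]/(h_1,\ldots,h_j)
\]
be a domain which contains $P_0$ and has the same fraction field. Then
\[
\det(\partial h_i/\partial T_l)\cdot\ov S\subseteq S.
\]
\end{s}

\begin{lemma}\label{gen}
Let $P$ be an excellent regular domain and let $f_1,\ldots,f_j\in P$. Let $\bb=(g_1,\ldots,g_w)$ be a proper ideal of height greater than $j$, with all $g_l\neq 0$. Take indeterminates $\Bt=(t_{il})$ and set
\[
f_i'=f_i+\sum_{l=1}^w t_{il}\,g_l,\qquad S=P[\Bt]/(f_1',\ldots,f_j').
\]
Then $(f_1',\ldots,f_j')$ is a prime ideal of height $j$, and $\bb^j\,\ov S\subseteq S$.
\end{lemma}
\begin{proof}
After inverting $g_l$ we can solve the equations for $t_{1l},\ldots,t_{jl}$. So $S_{g_l}$ is a polynomial ring over $P_{g_l}$, and $S_{g_lg_{l'}}\neq 0$ for all $l,l'$. A minimal prime of $(\Bf')$ has height at most $j$, so it does not contain $\bb$. It follows that $(\Bf')$ has exactly one minimal prime, that this prime has height $j$, and that $S$ is reduced at it. As $P[\Bt]$ is Cohen-Macaulay, $(\Bf')$ is unmixed. Hence $S$ is a domain.

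Now fix indices $l_1,\ldots,l_j$. Put $g=g_{l_1}\cdots g_{l_j}$ and $P_0=P[t_{il} : l\neq l_i]$. Then $S=P_0[t_{1l_1},\ldots,t_{jl_j}]/(\Bf')$ and $S_g=(P_0)_g$. The Jacobian determinant of this presentation is $g$. So $g\ov S\subseteq S$ by \ref{jac}. These products $g$ generate $\bb^j$.
\end{proof}

\section{Proof of Theorem \ref{cd2}}
We adapt the argument of \cite[Theorem 3.3]{Pu1} and \cite{Pu3}. The associated graded module of the syzygy need not have good depth in our situation, so we filter the syzygy by powers of a parameter ideal instead.

\begin{proof}[Proof of Theorem \ref{cd2}]
Let $d=\dim A$. By \ref{base} we may write $A=Q/I$, where $(Q,\n)$ is regular of dimension $d+2$ with infinite residue field. Let $f\in I$ have the least possible order $\delta$. Set $B=Q/(f)$ and $U=IB$. Then $U\subseteq\n^\delta B$. The sequence $0\to U\to B\to A\to 0$ shows that $U$ is an MCM $B$-module.

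The ring $G(B)$ is a hypersurface of degree $\delta$ and dimension $d+1\geq 2$. Choose $x_0,\ldots,x_d\in\n$ whose initial forms are a regular sequence of linear forms on $G(B)$. Put $\q=(x_0,\ldots,x_d)B$. Since $\dim A<\dim B$ we have
\[
\ell(U/\q U)=e(\q;U)=e(\q;B)=\delta.
\]
Define
\[
L=\bigoplus_{n\geq\delta}U/\q^{n+1-\delta}U,\qquad L'=\bigoplus_{n\geq 0}B/\n^{n+1}B .
\]
Both are graded $B[X_0,X_1]$-modules, where $X_i$ has degree one and acts as multiplication by $x_i$. Their components have lengths
\[
\ell(L_n)=\delta\, b_{d+2}(n-\delta),\qquad \ell(L'_n)=\sum_{i=0}^{\delta-1}b_{d+2}(n-i).
\]
The inclusion $U\subseteq\n^\delta B$ gives an exact sequence of graded modules
\[
0\to Z\to L\to L'\to\bigoplus_{n\geq 0}A/\m^{n+1}\to 0.
\]

The sequence $x_0,\ldots,x_d$ is $U$-regular, so $X_0$ is injective on $L$. The module $L/X_0L$ is obtained from $U/x_0U$ in the same way as $L$ is obtained from $U$, so $X_1$ is injective on it. Moreover $X_0$ is injective on $L'$, and hence on $L/Z$. Therefore $Z/X_0Z$ embeds in $L/X_0L$, and $X_0,X_1$ is a $Z$-regular sequence. In particular
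\[
\ell(Z_n)-2\ell(Z_{n-1})+\ell(Z_{n-2})\geq 0.
\]
Taking second differences of lengths in the exact sequence, we get
\[
H(A,n)-H(A,n-1)\geq\sum_{i=0}^{\delta-1}\big(b_d(n-i)-b_d(n-\delta)\big)\geq 0.\qedhere
\]
\end{proof}

\section{Three estimates}
\begin{s}\label{setup}
In this section $(Q,\n)$ is a complete regular local ring with infinite residue field $k$. Its dimension is $q=d+c$, where $c,d\geq 2$. We fix a non-zero $c$-presented module
\[
M=F/(\Bf F+\phi F),\qquad F=Q^r,\quad \Bf=f_1,\ldots,f_{c-1}.
\]
Call an ideal \emph{linear} if it is generated by $d$ elements of a regular system of parameters of $Q$. For $\rho\geq 1$ put
\[
\gamma(\rho)=\min\big\{\ell\big(M/(J+\n^\rho)M\big) : J \text{ is linear}\big\}.
\]
This is a positive and non-decreasing function of $\rho$.
\end{s}

The first estimate is a lower bound for the Hilbert-Samuel function. It is essential that the shift $c\rho$ in it does not involve $d$. The use of an extended Rees algebra follows the proof of the Brian\c{c}on-Skoda theorem in \cite{LS}.

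\begin{proposition}\label{lower}
For all $\rho\geq 1$ and $j\geq 0$ we have
\[
\lambda(M,j+c\rho)\geq\gamma(\rho)\,b_{d+1}(j).
\]
\end{proposition}
\begin{proof}
Let $g_1,\ldots,g_w$ be non-zero generators of $\n^\rho$, and set $f_i'=f_i+\sum_l t_{il}g_l$. By Lemma \ref{gen}, $B=Q(\Bt)/(\Bf')$ is a Cohen-Macaulay local domain of dimension $d+1$. Put
\[
F_B=F\otimes_QB,\qquad U=\phi(F_B),\qquad M'=F_B/U.
\]
Setting $\Bt=0$ recovers the presentation of $M$. So Lemma \ref{semi} gives
\begin{equation}\label{e1}
\lambda(M,n)\geq\lambda(M',n)\quad\text{for all } n.
\end{equation}
Also $M'/\n^\rho M'\cong(M/\n^\rho M)\otimes_Q Q(\Bt)$.

The image of $\n/\n^2$ spans $G(B)_1$ over $k(\Bt)$, and $k$ is infinite. So we can choose $x_0,\ldots,x_d\in\n$ whose classes in $G(B)_1$ form a system of parameters of $G(B)$. Then $\q=(x_0,\ldots,x_d)B$ is a reduction of $\n B$, generated by a regular sequence. The $x_i$ extend to a regular system of parameters $x_0,\ldots,x_d,y_1,\ldots,y_{c-1}$ of $Q$.

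\emph{Step 1: $\n^{i+(c-1)\rho}B\subseteq\q^i$ for all $i\geq 0$.}

Consider the extended Rees algebra
\[
P=Q[u,x_0/u,\ldots,x_d/u]\cong Q[u,X_0,\ldots,X_d]/(x_0-uX_0,\ldots,x_d-uX_d).
\]
The rings $P/uP=(Q/(x_0,\ldots,x_d))[X_0,\ldots,X_d]$ and $P_u=Q[u,u^{-1}]$ are regular. So $P$ is an excellent regular domain. A prime containing $\n P$ and $u$ contains the regular sequence $u,y_1,\ldots,y_{c-1}$. A prime containing $\n P$ but not $u$ has height at least $q$. Thus $\n^\rho P$ has height at least $c$.

By Lemma \ref{gen}, $S=P[\Bt]/(\Bf')$ is a domain and $\n^{(c-1)\rho}\ov S\subseteq S$. Invert the elements of $Q[\Bt]$ outside $\n Q[\Bt]$. We obtain a domain
\[
S'=B[u,X_0,\ldots,X_d]/(x_0-uX_0,\ldots,x_d-uX_d)
\]
with $\n^{(c-1)\rho}\ov{S'}\subseteq S'$. It embeds in $S'_u=B[u,u^{-1}]$, with image $B[u,\q/u]$. Since $\q$ is a reduction of $\n B$, we have $\n^iu^{-i}\subseteq\ov{S'}$. So $\n^{i+(c-1)\rho}u^{-i}\subseteq S'$. The component of $S'$ in $Bu^{-i}$ is $\q^iu^{-i}$, and the claim follows.

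\emph{Step 2: $\ell(M'/\q^{j+\rho}M')\geq\ell(E_j)$, where $E_j=\q^jF_B/(\q^jU+\q^{j+\rho}F_B)$.}

The module $F_B/(\q^jU+\q^{j+\rho}F_B)$ has length $\ell(F_B/\q^jF_B)+\ell(E_j)$. It maps onto $M'/\q^{j+\rho}M'$, and the kernel is a quotient of $U/\q^jU$. Because $\phi$ is an endomorphism, $U/\q^jU$ is a quotient of $F_B/\q^jF_B$. This proves the claim.

\emph{Step 3: $\ell(E_j)\geq\gamma(\rho)\,b_{d+1}(j)$.}

As $\q$ is generated by a regular sequence, its Rees algebra is
\[
\mathcal R=B[X_0,\ldots,X_d]/(x_iX_l-x_lX_i : 0\leq i<l\leq d).
\]
The module $E=\bigoplus_jE_j$ equals $\mathcal R\otimes_B(M'/\q^\rho M')$. Choose $v_1,\ldots,v_d\in Q$ as in Lemma \ref{mac}(2), for the specialization $X_0=1$, $X_i=v_i$. The ideal
\[
J=(x_1-v_1x_0,\ldots,x_d-v_dx_0)
\]
of $Q$ is linear, and $\mathcal R$ specializes to $B/JB$. So $E$ specializes to $M'/(JB+\q^\rho)M'$. This maps onto $M'/(J+\n^\rho)M'$, whose length is $\ell(M/(J+\n^\rho)M)\geq\gamma(\rho)$. The claim follows.

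Finally, \eqref{e1} and Step 1 with $i=j+\rho$ give $\lambda(M,j+c\rho)\geq\ell(M'/\q^{j+\rho}M')$. Now apply Steps 2 and 3.
\end{proof}

The second estimate replaces $M$, up to a given order, by a Cohen-Macaulay module of controlled multiplicity. It is uniform in the rank of $F$.

\begin{proposition}\label{perturb}
Let $J=(x_1,\ldots,x_d)$ be linear and let $m\geq 1$. There are an extension $Q'$ of $Q$, obtained by adjoining indeterminates as in \ref{base}, and a $Q'$-module $N$ such that
\begin{enumerate}[\rm (1)]
\item $N/\n^mN\cong(M/\n^mM)\otimes_QQ'$;
\item $\ell(N/JN)\leq\ell\big(M/(J+\n^{cm})M\big)$;
\item $x_1,\ldots,x_d$ is an $N$-regular sequence.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\n=J+(y_1,\ldots,y_c)$. Let $g_1,\ldots,g_w$ be the monomials of degree $m$ in the $y_i$, and set $f_i'=f_i+\sum_lt_{il}g_l$. Apply Lemma \ref{gen} to $P=Q/J$ and localize. We find that $B=Q(\Bt)/(J,\Bf')$ is a one-dimensional local domain with
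\begin{equation}\label{e2}
\n^{(c-1)m}\,\ov B\subseteq B.
\end{equation}
As $B$ is excellent, $\ov B$ is finite over $B$. Choose $y\in\n$ such that $yB$ is a reduction of $\n B$. Then $y\ov B=\n\ov B$. Let $\tau$ be an $r\times r$ matrix of new indeterminates, and put
\[
Q'=Q(\Bt,\tau),\quad F'=F\otimes_QQ',\quad \phi'=\phi+y^m\tau,\quad N=F'/(\Bf'F'+\phi'F').
\]
Assertion (1) is clear. Note that $N/JN$ is the cokernel of $\phi'$ acting on $B(\tau)^r$.

We claim that $\phi'$ is invertible over the fraction field of $B(\tau)$, and that $y^m(\phi')^{-1}$ has entries in $\ov B\otimes_BB(\tau)$. The localizations of this ring at its maximal ideals are the rings $V(\tau)$, where $V=\ov B_\p$ and $\p$ is a maximal ideal of $\ov B$. So it is enough to work over one such $V(\tau)$.

Over the discrete valuation ring $V$ write $\phi=\alpha\cdot\diag(a_1,\ldots,a_r)\cdot\beta$, with $\alpha,\beta$ invertible. The entries of $\tau'=\alpha^{-1}\tau\beta^{-1}$ are again a system of variables for $V[\tau]$. Let $\delta_i$ generate the ideal $(a_i,y^m)V$. Then
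\[
\phi'=\alpha\cdot\diag(\delta_1,\ldots,\delta_r)\cdot\Psi\cdot\beta,
\]
where the $i$th row of $\Psi$ is $(a_i/\delta_i)\varepsilon_i+(y^m/\delta_i)\tau'_i$. Here $\varepsilon_i$ is the $i$th unit row and $\tau_i'$ is the $i$th row of $\tau'$. Reduce $\Psi$ modulo $\p$. If $y^m/\delta_i$ is a unit, we can specialize $\tau_i'$ so that the $i$th row becomes $\varepsilon_i$. If it is not, then $a_i/\delta_i$ is a unit, and the $i$th row is already a non-zero multiple of $\varepsilon_i$. Hence $\det\Psi$ is non-zero modulo $\p$, and $\Psi$ is invertible over $V(\tau)$. As each $\delta_i$ divides $y^m$, the claim follows.

Since $\n^m\ov B=y^m\ov B$, the claim and \eqref{e2} show that $a(\phi')^{-1}$ has entries in $B(\tau)$ for every $a\in\n^{cm}$. So $\n^{cm}$ annihilates $N/JN$. Specializing $\Bt=0$ and $\tau=0$, Lemma \ref{semi} gives
\[
\ell(N/JN)=\ell\big(N/(J+\n^{cm})N\big)\leq\ell\big(M/(J+\n^{cm})M\big).
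\]
This is (2).

By (1) we have $N\neq 0$, so $\det\phi'$ is not a unit of $Q'$. It is non-zero in the one-dimensional domain $B(\tau)$. Therefore $\Bf',\det\phi',x_1,\ldots,x_d$ is a system of parameters of $Q'$, and hence a regular sequence. It follows that $N$ has projective dimension one over the $(d+1)$-dimensional Cohen-Macaulay ring $Q'/(\Bf')$. So $\depth N=d$. As $N/JN$ has finite length, (3) follows.
\end{proof}

The third estimate concerns arbitrary Cohen-Macaulay modules. The filtration in its proof is a variant of Vaz Pinto's filtration of the Sally module \cite{VP}. Here the ring need not be complete.

\begin{proposition}\label{growth}
Let $(Q,\n)$ be regular local of dimension $q=d+c$, where $c,d\geq 2$. Let $\n=(x_1,\ldots,x_d,y_1,\ldots,y_c)$ and $J=(x_1,\ldots,x_d)$. Let $N$ be a $Q$-module such that $x_1,\ldots,x_d$ is $N$-regular and $e=\ell(N/JN)$ is finite. Put $g(s)=\ell(N/(J+\n^s)N)$. Fix $R\geq 0$, and for $n\geq R$ define
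\[
\Phi(n)=\sum_{s=1}^Rg(s)\,b_{d-1}(n+1-s)+e\,b_d(n-R).
\]
Then for $n\geq R$
\[
H(N,n+1)-H(N,n)\geq\frac{q-2}{n-R+1}\left(H(N,n)-\Big(\frac{c}{q-2}+\frac{R}{n+1}\Big)\Phi(n)\right).
\]
\end{proposition}
\begin{proof}
Put $N_0=N/JN$. The associated graded module of $N$ with respect to $J$ is $N_0[X_1,\ldots,X_d]$. So $\ell(N/J^{n+1}N)=e\,b_{d+1}(n)$, and multiplication by $x_1$ is an injection
\[
\n^nN/J^nN\longrightarrow\n^{n+1}N/J^{n+1}N.
\]
Its cokernel therefore has length
\begin{equation}\label{e3}
\ell\left(\frac{\n^{n+1}N}{J^{n+1}N+x_1\n^nN}\right)=e\,b_d(n)-H(N,n).
\end{equation}

For $j\geq 1$ and $0\leq s\leq j$ set
\[
W_{s,j}=\n^sJ^{j-s}N+x_1\n^{j-1}N,
\]
and for $1\leq s\leq j$ set $D_{s,j}=W_{s,j}/W_{s-1,j}$. The module in \eqref{e3} is $W_{n+1,n+1}/W_{0,n+1}$. Hence its length is $\sum_{s=1}^{n+1}\ell(D_{s,n+1})$.

Multiplication by $x_i$ and by $y_i$ induces commuting maps
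\[
X_i\colon D_{s,j}\to D_{s,j+1},\qquad Y_i\colon D_{s,j}\to D_{s+1,j+1},
\]
and $X_1=0$. Clearly $D_{s,j+1}=\sum_iX_iD_{s,j}$. We also have $D_{s+1,s+1}=\sum_iY_iD_{s,s}$, because $J\n^sN\subseteq W_{s,s+1}$. Grading by $j$, we conclude:
\begin{enumerate}[\rm (a)]
\item $D_s=\bigoplus_{j\geq s}D_{s,j}$ is generated in degree $s$ over $Q[X_2,\ldots,X_d]$;
\item $D_{>R}=\bigoplus_{s>R}D_s$ is generated in degree $R+1$ over the polynomial ring $Q[X_2,\ldots,X_d,Y_1,\ldots,Y_c]$, which has $q-1$ variables.
\end{enumerate}

Now let $N_1=N/x_1N$. Its associated graded module with respect to $J$ is $N_0[X_2,\ldots,X_d]$. The image of $W_{s,j}$ in $N_1$ is $\n^sJ^{j-s}N_1$, and the image of $W_{s-1,j}$ lies in $J^{j-s+1}N_1$. We thus get a graded surjection
\[
\pi_s\colon D_s\longrightarrow(\n^sN_0)[X_2,\ldots,X_d](-s).
\]
Let $D_s^0=\ker\pi_s$. By (a), $D_s$ is a quotient of $D_{s,s}[X_2,\ldots,X_d](-s)$. The composite of this quotient map with $\pi_s$ is obtained from $D_{s,s}\to\n^sN_0$ by adjoining the variables. So $D_s^0$ is also generated in degree $s$. Since $\ell(\n^sN_0)=e-g(s)$, we have
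\[
\ell(D_{s,n+1})=(e-g(s))\,b_{d-1}(n+1-s)+\ell\big((D_s^0)_{n+1}\big).
\]
Use this for $s\leq R$, together with $\sum_{s=1}^Rb_{d-1}(n+1-s)=b_d(n)-b_d(n-R)$. Then \eqref{e3} becomes
\begin{equation}\label{e4}
\Phi(n)-H(N,n)=\sum_{s=1}^R\ell\big((D^0_s)_{n+1}\big)+\ell\big((D_{>R})_{n+1}\big)\qquad(n\geq R).
\end{equation}

Put
\[
\alpha=\frac{d-2}{n+1},\qquad\beta=\frac{q-2}{n-R+1}.
\]
Each module on the right of \eqref{e4} is generated in a single degree, at most $R+1$, over a polynomial ring in at most $q-1$ variables. So Lemma \ref{mac}(1) yields
\[
\Phi(n+1)-H(N,n+1)\leq(1+\beta)\big(\Phi(n)-H(N,n)\big).
\]
On the other hand, \ref{binom} applied to each term of $\Phi$ gives $\Phi(n+1)\geq(1+\alpha)\Phi(n)$. Subtracting,
\[
H(N,n+1)-H(N,n)\geq\beta\big(H(N,n)-(1-\alpha/\beta)\Phi(n)\big).
\]
It remains to note that
\[
1-\frac\alpha\beta=1-\Big(1-\frac c{q-2}\Big)\Big(1-\frac R{n+1}\Big)\leq\frac c{q-2}+\frac R{n+1}.\qedhere
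\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{few}}
\begin{s}\label{const}
Keep the notation of \ref{setup}, and put
\[
C=(64c)^c,\qquad C_1=3^{c+1}c!,\qquad C_2=2\cdot 12^c .
\]
As $c\geq 2$, we have $C_1C_2=6\cdot36^c\,c!\leq 3\cdot(36c)^c\leq C$. From now on assume $d\geq C^3$. In particular $4d\geq 3q$ and $d-1\geq q/2$.

Fix $n\geq 0$, and set
\[
\rho=\lfloor n/q\rfloor+1,\qquad\gamma=\gamma(\rho).
\]
Thus $(\rho-1)q\leq n<\rho q$. Choose a linear ideal $J$ at which the minimum defining $\gamma$ is attained. Put $g(s)=\ell(M/(J+\n^s)M)$, so that $g(\rho)=\gamma$.
\end{s}

\begin{lemma}\label{bounds}
With the notation of \ref{const}, the following hold.
\begin{enumerate}[\rm (1)]
\item $g(s)\leq i^c\gamma$ whenever $i\geq 1$ and $s\leq i\rho$.
\item $\sum_{s\geq 1}g(s)\,b_{m-1}(n+1-s)\leq C_1\gamma\,b_m(n)$ for $m=d$ and $m=d+1$.
\item $\lambda(M,n+1)\leq C_1\gamma\,b_{d+1}(n)$.
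\item $H(M,n)\geq\gamma\,b_d(n)/C_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $G(M/JM)$ is generated in degree zero over a polynomial ring in $c$ variables. By Lemma \ref{mac}(1),
\[
g(s)\leq g(i\rho)\leq\gamma\,\frac{b_{c+1}(i\rho-1)}{b_{c+1}(\rho-1)}=\gamma\prod_{l=0}^{c-1}\frac{i\rho+l}{\rho+l}\leq i^c\gamma .
\]

(2) By (1), the terms with $i\rho<s\leq(i+1)\rho$ contribute at most $(i+1)^c\gamma\,b_m(n-i\rho)$. Since $n<\rho q$ and $m-1\geq q/2$, we have
\[
\frac{b_m(n-i\rho)}{b_m(n)}\leq\Big(\frac n{n+m-1}\Big)^{i\rho}\leq\Big(1+\frac1{2\rho}\Big)^{-i\rho}\leq\Big(\frac23\Big)^i .
\]
Finally $\sum_{i\geq 0}(i+1)^c(2/3)^i\leq c!\sum_{i\geq 0}\binom{i+c}{c}(2/3)^i=C_1$.

(3) For any module $N$ and any $x\in\n$ we have $\lambda(N,j)\leq\lambda(N,j-1)+\lambda(N/xN,j)$. Hence $\lambda(N,j)\leq\sum_{s\leq j}\lambda(N/xN,s)$. Applying this in turn to the $d$ generators of $J$ gives
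\[
\lambda(M,n+1)\leq\sum_{s\geq1}g(s)\,b_d(n+1-s).
\]
Now use (2).

(4) Put $L=2n+2q$. Then $L\geq 2\rho q$, so $L-c\rho\geq\rho q$. For $j\geq\rho q$ we have
\[
\frac{b_{d+1}(j-1)}{b_{d+1}(j)}=\frac{j}{j+d}\geq\Big(1+\frac1\rho\Big)^{-1}.
\]
So Proposition \ref{lower} gives
\[
\lambda(M,L)\geq\gamma\,b_{d+1}(L-c\rho)\geq\Big(1+\frac1\rho\Big)^{-c\rho}\gamma\,b_{d+1}(L)\geq 3^{-c}\gamma\,b_{d+1}(L).
\]
Next,
\[
\frac{b_{d+1}(L)}{b_{d+1}(n)}=\prod_{i=1}^d\frac{L+i}{n+i}\geq 2^d\geq C\geq 2\cdot3^cC_1 .
\]
By (3) it follows that $\lambda(M,n)\leq\frac12\,3^{-c}\gamma\,b_{d+1}(L)$. Lemma \ref{mac}(1), applied to $G(M)$, now gives
\[
\frac{\gamma\,b_{d+1}(L)}{2\cdot3^c}\leq\lambda(M,L)-\lambda(M,n)\leq\sum_{j=n}^LH(M,j)\leq H(M,n)\,\frac{b_{q+1}(L)}{b_q(n)}.
\]
By \ref{binom},
\[
\frac{b_q(n)}{b_d(n)}\cdot\frac{b_{d+1}(L)}{b_{q+1}(L)}=\prod_{i=d}^{q-1}\frac{n+i}{i}\cdot\frac{i+1}{L+i+1}\geq\Big(\frac{n+d}{2n+3q}\Big)^c\geq4^{-c}.
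\]
The last two displays prove (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
By \ref{base} we may assume that we are in the situation of \ref{setup}, with $d=\dim Q-c\geq C^3$. Fix $n\geq 0$ and use the notation of \ref{const}.

\emph{Case 1: $n+1<d/C$.}
The function $\gamma(-)$ is non-decreasing. So Lemma \ref{bounds}(4), applied to $n+1$, gives $H(M,n+1)\geq\gamma\,b_d(n+1)/C_2$. By Lemma \ref{bounds}(3),
\[
H(M,n)\leq C_1\gamma\,b_{d+1}(n)=C_1\gamma\,\frac{n+1}{d}\,b_d(n+1)<\frac{\gamma\,b_d(n+1)}{C_2}\leq H(M,n+1).
\]

\emph{Case 2: $n+1\geq d/C$.}
Apply Proposition \ref{perturb} to $J$ with $m=n+2$, and let $N$ be the resulting module. The Hilbert functions of $N$ and $M$ agree at $n$ and $n+1$. Also $\ell(N/(J+\n^s)N)=g(s)$ for $s\leq n+2$. As $n+2\leq 2\rho q$, Lemma \ref{bounds}(1) gives
\[
e:=\ell(N/JN)\leq g\big(c(n+2)\big)\leq(2cq)^c\gamma\leq(4cd)^c\gamma .
\]

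Put $R=\lfloor(n+1)/(4C)\rfloor$. Since $n+1\geq C^2$, we have $(n+1)/(8C)\leq R\leq n$. Hence
\[
\frac{R(d-1)}{n+d-1}\geq\frac1{8C}\cdot\frac{(n+1)(d-1)}{(n+1)+(d-1)}\geq\frac{\min\{n+1,d-1\}}{16C}\geq\frac d{16C^2}.
\]
It follows that
\[
\frac{b_d(n-R)}{b_d(n)}\leq\Big(1-\frac{d-1}{n+d-1}\Big)^R\leq\exp\Big(-\frac d{16C^2}\Big).
\]
We claim that $d/(16C^2)\geq c\log(4cd)$. The function $d/\log(4cd)$ is increasing, so it suffices to check this at $d=C^3$. There we have
\[
16c\log(4cC^3)\leq 64c\log C\leq 64c\sqrt C\leq C,
\]
as required. We conclude that $e\,b_d(n-R)\leq\gamma\,b_d(n)$.

Let $\Phi$ be the function attached to $N$ and $R$ in Proposition \ref{growth}. By parts (2) and (4) of Lemma \ref{bounds},
\[
\Phi(n)\leq(C_1+1)\gamma\,b_d(n)\leq 2C\,H(M,n).
\]
On the other hand,
\[
\frac c{q-2}+\frac R{n+1}<\frac1{4C}+\frac1{4C}=\frac1{2C}.
\]
Proposition \ref{growth} now gives $H(N,n+1)>H(N,n)$. So $H(M,n+1)>H(M,n)$.

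For the last assertion of the theorem, write $I=(f_1,\ldots,f_c)$, take $F=Q$, and let $\phi$ be multiplication by $f_c$.
\end{proof}

We pass to Theorem \ref{main} as in \cite[Section 2]{Pu2}. Let $A$ be a complete local ring with infinite residue field which is a complete intersection. An \emph{embedded deformation} of $A$ is a local ring $P$ with a surjection onto $A$, whose kernel is generated by a regular sequence lying in the square of the maximal ideal. For an $A$-module $M\neq 0$, Avramov \cite[3.4, 3.5]{Av} proved that the least value of $\projdim_PM$ over all embedded deformations is
\[
\vpd_AM=\depth A-\depth M+\cx_AM .
\]
Here $\cx_AM$ is the complexity of $M$. It is at most one exactly when the Betti numbers of $M$ are bounded.

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{base} we may assume that $A$ is complete with infinite residue field. Put $d=\dim A$. By Theorem \ref{few}, it suffices to show that $M$ is $c$-presented over a regular local ring of dimension $d+c$. The formula above gives $\vpd_AM\leq 1$.

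If $\vpd_AM=0$, then $\cx_AM=0$, so $M$ is free. Write $A=Q/(f_1,\ldots,f_c)$, with $Q$ regular of dimension $d+c$, and let $\phi$ be multiplication by $f_c$.

Otherwise there is an embedded deformation $P$ with $\projdim_PM=1$, and we may replace $P$ by its completion. The ring $P$ is a complete intersection of embedding dimension $d+c$. By the Auslander-Buchsbaum formula it has dimension $d+1$. So $P=Q/(f_1,\ldots,f_{c-1})$, with $Q$ regular of dimension $d+c$. As $M$ is a torsion $P$-module, it has a resolution $0\to P^r\to P^r\to M\to 0$. Lifting this square matrix to $Q$ shows that $M$ is $c$-presented.
\end{proof}

We end with the example promised in the introduction. It uses the standard construction of codimension two subschemes with prescribed cohomology; compare \cite{EG}.

\begin{example}\label{ex}
Let $k$ be an infinite field, let $d\geq 2$ and put $q=d+2$. Let $S=k[X_1,\ldots,X_q]$, with irrelevant ideal $\M$. Choose $a\geq 1$ so large that
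\begin{equation}\label{e5}
b_{q-1}(a+1)<b_q(a-1),
\end{equation}
and put $p=b_q(a)$. On $\mathbb P^{d+1}$ let $\Ec$ be the kernel of the surjection $\Oc(-a)^p\to\Oc$ given by the monomials of degree $a$. It is a vector bundle of rank $p-1$. The module $H^0_*(\Ec)$ vanishes in degrees $\leq a$. Furthermore $H^1_*(\Ec)=S/\M^a$, and $H^i_*(\Ec)=0$ for $2\leq i\leq d$.

For large $w$ the bundle $\Ec(w)$ is globally generated. So $p-2$ general sections give an exact sequence
\[
0\to\Oc(-w)^{p-2}\to\Ec\to\Ic_X(h)\to0,\qquad h=w(p-2)-ap,
\]
where $X$ is either empty or locally Cohen-Macaulay of pure codimension two. Take $w$ large enough that $h\geq a+2$. Then $H^1_*(\Ic_X)=(S/\M^a)(-h)$, so $X$ is not empty. Also $H^i_*(\Ic_X)=0$ for $2\leq i\leq d-1$, and the ideal $I$ of $X$ vanishes in degrees $\leq h+a$.

It follows that $T=\bigoplus_jH^0(\Oc_X(j))$ is a graded Cohen-Macaulay ring of dimension $d$. There is an exact sequence
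\[
0\to S/I\to T\to(S/\M^a)(-h)\to0 .
\]
So $T$ is generated over $S$ by $1$ and an element $\theta$ of degree $h$. In a relation $u_0+u_1\theta=0$ with $u_i\in S$, we have $u_1\in\M^a$ and $u_0\in\M^{h+a}$. Every $u_1\in\M^a$ occurs in such a relation. By degree, $\theta^2\in\M^hT$.

(1) Let $(A,\m)$ be the localization of $T$ at its irrelevant ideal. The description of the relations shows that
\[
A/\m^{a+2}\cong S[Z]\big/\big((Z^2)+Z\M^a+(\M,Z)^{a+2}\big).
\]
Hence $A$ is a Cohen-Macaulay ring of dimension $d$ and codimension three. By \eqref{e5},
\[
H(A,a)=b_q(a)+b_q(a-1)>b_q(a+1)=H(A,a+1).
\]

(2) Choose a homogeneous regular sequence $f,g$ in $I$. Then $B=S_\M/(f,g)$ is a strict complete intersection of dimension $d$ and codimension two. The module $M=T_\M$ is an MCM $B$-module with two generators, and
\[
M/\M^{a+1}M\cong S/\M^{a+1}\oplus S/\M^a .
\]
By \eqref{e5} again, $H(M,a-1)=2b_q(a-1)>b_q(a)=H(M,a)$.
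\end{example}

\end{document}
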